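\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\tr}{tr}

\title{The Galois groups of almost all truncated logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R32; Secondary 11N36.}
\keywords{Truncated logarithms, Galois groups, discriminants.}

\begin{document}

\begin{abstract}
Yamamura conjectured that $1+x+x^2/2+\cdots+x^n/n$ has Galois group $S_n$ for every $n$. We prove this for all but $O(X^{1/2})$ integers $n\le X$, and for all but $O(\log X)$ squarefree ones. The full conjecture remains open.
\end{abstract}

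\maketitle

\section{Introduction}
Subsection \ref{subsec:conj} recalls Yamamura's conjecture and its known cases, and Subsection \ref{subsec:exc} describes how few counterexamples there can be. The main result is Theorem \ref{thm:main}. It is deduced from the explicit criterion in Theorem \ref{thm:local}, and it is complemented by Theorem \ref{thm:squares}.

\subsection{Yamamura's conjecture}\label{subsec:conj}
Schur \cite{S} showed that the $n$-th Taylor polynomial of $e^x$ has Galois group $A_n$ over $\Q$ if $4\mid n$, and $S_n$ otherwise. Coleman \cite{C} gave a second proof by means of Newton polygons. For the logarithm, put
\[
F_n(x):=1+\sum_{k=1}^{n}\frac{x^k}{k},
\]
and let $G_n\subset S_n$ be the Galois group of $F_n$ over $\Q$. Monsef Shokri, Shaffaf and Taleb \cite{MST} showed that the Galois groups of truncated logarithms contain the alternating group. What is left is to decide whether the discriminant can be a square. The following conjecture is recorded in \cite{CG}.

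\begin{conjecture}[Yamamura]\label{conj}
For every positive integer $n$, we have $G_n=S_n$.
\end{conjecture}

The closest earlier work is that of Cullinan and Gajek-Leonard \cite{CG}. They proved the conjecture for $n\not\equiv1\pmod 4$. In the class $n\equiv 1\pmod 4$ they treated the odd powers of primes, and the numbers $mq$ where the prime $q$ is sufficiently large in terms of $m$. Thus the known cases in this class were prime powers and integers with one very large prime factor.

\subsection{The exceptional degrees}\label{subsec:exc}
We call $n$ \emph{exceptional} if $G_n\ne S_n$. An exceptional integer turns out to be restricted by its \emph{leading} digits in prime bases.

\begin{theorem}\label{thm:local}
Let $n\ge17$ be exceptional. Then the following hold.
\begin{enumerate}
\item Either $n\equiv1\pmod 8$ and the binary expansion of $n$ begins with $110$, or $n\equiv5\pmod 8$ and it begins with $111$.
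\item If $p\le n$ is an odd prime and the leading digit of $n$ in base $p$ is $1$, then $n$ is a square in $\Q_p$. In particular, $\leg np=1$ for every prime $p$ with $n/2<p<n$.
\item If $p\le n$ is a prime not dividing $2^n+1$ and the leading digit of $n$ in base $p$ is $2$, then $3n(2^n+1)$ is a square in $\Q_p$.
\end{enumerate}
\end{theorem}

For example, Conjecture \ref{conj} is true for every $n\ge17$ whose second binary digit is $0$. Combining (2) with a sieve, we obtain the conjecture for a set of integers of density one. By the \emph{squarefree part} of $n$ we mean the squarefree integer $q$ with $n=qm^2$.

\begin{theorem}\label{thm:main}
For all sufficiently large $X$, the squarefree parts of the exceptional integers in $(X,3X/2]$ take at most three values other than $1$. Moreover, among the integers $n\le X$,
\begin{enumerate}
\item $O(X^{1/2})$ are exceptional;
\item $o(X^{1/2})$ are exceptional and not squares;
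\item $O(\log X)$ are exceptional and squarefree.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:local} (2) gives no information when $n$ is a square. For such $n$ we use (3) instead.

\begin{theorem}\label{thm:squares}
The set of positive integers $m$ for which $m^2$ is exceptional has logarithmic density zero.
\end{theorem}

These three theorems are unconditional, but they fall short of Conjecture \ref{conj}: we do not prove that the set of exceptional integers is finite. A weak form of the generalized Riemann hypothesis excludes all large non-squares (Proposition \ref{prop:strip}). We know no comparable argument for the squares.

Section \ref{sec:notation} fixes notation and reduces the problem to the discriminant. In Section \ref{sec:local} we compute its $p$-adic square class and prove Theorem \ref{thm:local}. Theorems \ref{thm:main} and \ref{thm:squares} are proved in Sections \ref{sec:main} and \ref{sec:squares}.

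\section{Notation and preliminaries}\label{sec:notation}
We write $\Z_{(p)}$ for the localization of $\Z$ at a prime $p$, and $v_p$ for the $p$-adic valuation. We put
\[
f_a(x):=\sum_{j=1}^a\frac{x^j}{j},\qquad H_a:=f_a(1).
\]

\subsection{The discriminant}
The derivative $F_n'(x)=1+x+\cdots+x^{n-1}$ is monic with integer coefficients. For $g\in\Q[x]$, define
\[
N_n(g):=\prod_{\theta^n=1,\ \theta\ne1}g(\theta).
\]
This is the determinant of multiplication by $g$ on $\Q[x]/(F_n')$. It is multiplicative in $g$. Computing it in the basis $1,x,\dots,x^{n-2}$, we see that for $g,h\in\Z_{(p)}[x]$ and $j\ge1$,
\begin{equation}\label{eq:cong}
g\equiv h\pmod{p^j}\quad\Longrightarrow\quad N_n(g)\equiv N_n(h)\pmod{p^j}.
\end{equation}
The resultant of $F_n$ and $F_n'$ is $N_n(F_n)$, and the leading coefficient of $F_n$ is $1/n$. Hence, as in \cite{CG}, the discriminant $D_n$ of $F_n$ is
\begin{equation}\label{eq:disc}
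D_n=(-1)^{n(n-1)/2}\,n\,N_n(F_n).
\end{equation}

\subsection{The alternating group}
The next lemma is not new (cf.\ \cite{MST}). We include the short proof, which follows the method of \cite{C}.

\begin{lemma}\label{lem:An}
Let $n\ge17$. Then $F_n$ is irreducible over $\Q$ and $G_n\supset A_n$. In particular $D_n\neq0$, and $n$ is exceptional if and only if $D_n$ is a square in $\Q$.
\end{lemma}

\begin{proof}
By Ramanujan \cite{R}, the interval $(n/2,n]$ contains three primes $p_1<p_2<p_3$ when $n\ge17$. They are odd, so $p_1\le n-4$ and $p_2<n$.

Let $p\in\{p_1,p_2\}$. Every coefficient of $F_n$ is a $p$-adic unit except that of $x^p$. The Newton polygon therefore has vertices $(0,0)$, $(p,-1)$ and $(n,0)$, and over $\Q_p$ the polynomial $F_n$ has exactly two irreducible factors, of degrees $p$ and $n-p$. If $F_n$ were reducible over $\Q$, its larger factor would have degree both $p_1$ and $p_2$. Thus $F_n$ is irreducible and $G_n$ is transitive.

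The local factor of degree $p_1$ shows that $p_1$ divides $\#G_n$. Since $2p_1>n$, an element of order $p_1$ is a $p_1$-cycle, and a transitive group containing such a cycle is primitive. By Jordan's theorem \cite[Theorem 13.9]{W}, a primitive subgroup of $S_n$ containing a cycle of prime length at most $n-3$ contains $A_n$.
\end{proof}

\section{The $p$-adic square class of the discriminant}\label{sec:local}

\subsection{Odd primes}
After $F_n$ is scaled by a power of $p$, its reduction modulo $p$ is a power of a much shorter truncated logarithm.

\begin{lemma}\label{lem:leading}
Let $p\le n$ be a prime. Let $p^E\le n<p^{E+1}$, and let $a=\lfloor n/p^E\rfloor$ be the leading digit of $n$ in base $p$. Then
\[
p^{E(n-1)}N_n(F_n)\equiv N_n(f_a)\pmod p
\]
in $\Z_{(p)}$.
\end{lemma}

\begin{proof}
For $k\le n$, the number $p^E/k$ lies in $\Z_{(p)}$. It is divisible by $p$ unless $k=jp^E$ with $1\le j\le a$. Since $E\ge1$ and $a<p$, it follows that
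\[
p^EF_n(x)\equiv f_a\bigl(x^{p^E}\bigr)\equiv f_a(x)^{p^E}\pmod p.
\]
Now apply \eqref{eq:cong}, the multiplicativity of $N_n$, and Fermat's little theorem.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $n\equiv1\pmod4$, let $p\le n$ be an odd prime, and let $a$ be the leading digit of $n$ in base $p$.
\begin{enumerate}
\item If $a=1$, then $D_n\in n\,\Q_p^{\times2}$.
\item If $a=2$ and $p\nmid 2^n+1$, then $D_n\in3n(2^n+1)\,\Q_p^{\times2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $n$ is odd, we have $N_n(x)=1$ and $\prod_{\theta^n=1}(1+t\theta)=1+t^n$. Hence
\[
N_n(f_1)=1,\qquad
N_n(f_2)=N_n\Bigl(1+\frac x2\Bigr)=\frac{1+2^{-n}}{3/2}=\frac{2^n+1}{3\cdot2^{n-1}}.
\]
In case (2) we have $p\ne3$, because $3\mid2^n+1$. So in both cases $N_n(f_a)$ is a $p$-adic unit. The elements of $1+p\Z_p$ are squares and $E(n-1)$ is even. Lemma \ref{lem:leading} therefore gives $N_n(F_n)\in N_n(f_a)\,\Q_p^{\times2}$. Finally, $2^{n-1}$ is a square, and $D_n=nN_n(F_n)$ by \eqref{eq:disc}.
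\end{proof}

\subsection{The prime $2$}
The square class of a $2$-adic unit is read off modulo $8$, so three leading digits enter.

\begin{proposition}\label{prop:two}
Let $n\ge17$ and $n\equiv1\pmod4$. Let $2^E\le n<2^{E+1}$ and $a=\lfloor n/2^{E-2}\rfloor\in\{4,5,6,7\}$. Then $D_n\in c_a n\,\Q_2^{\times2}$, where
\[
(c_4,c_5,c_6,c_7)=(3,7,1,5).
\]
\end{proposition}

\begin{proof}
We have $8\mid2^E$. Also $2^E/k\in8\Z_{(2)}$ unless $k$ is a multiple of $2^{E-2}$. Thus
\[
2^EF_n(x)\equiv4f_a\bigl(x^{2^{E-2}}\bigr)\pmod8
\]
in $\Z_{(2)}[x]$. Since $n$ is odd, $\theta\mapsto\theta^{2^{E-2}}$ permutes the $n$-th roots of unity other than $1$. By \eqref{eq:cong},
\begin{equation}\label{eq:two}
2^{E(n-1)}N_n(F_n)\equiv N_n(4f_a)\pmod8.
\end{equation}

Write $4f_a(x)=x^4(1+2u(x))$, where
\[
u(x)=\sum_{\substack{1\le j\le a\\ j\ne4}}\frac2j\,x^{j-4}\in\Z_{(2)}[x,x^{-1}].
\]
Let $U$ be the matrix of multiplication by $u$ on $\Z_{(2)}[x]/(x^n-1)$. Its eigenvalues are the numbers $u(\theta)$ with $\theta^n=1$, now including $\theta=1$. Therefore
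\[
4H_a\cdot N_n(4f_a)=\det(1+2U)\equiv1+2\tr U+4\cdot\frac{(\tr U)^2-\tr U^2}{2}\pmod8.
\]
Multiplication by $x^j$ has trace $n$ if $n\mid j$, and trace $0$ otherwise. All exponents in $u$ and $u^2$ lie between $-6$ and $6$, so only the constant terms contribute:
\[
\tr U=0,\qquad \frac12\tr U^2=n\sum_{i=1}^{a-4}\frac{4}{16-i^2}.
\]
The summands for $i=1,2,3$ are $4/15$, $1/3$ and $4/7$, and only the second is a $2$-adic unit. We obtain the following table.
\[
\begin{array}{c|cccc}
a&4&5&6&7\\ \hline
\det(1+2U)\bmod8&1&1&5&5\\
4H_a&25/3&137/15&49/5&363/35\\
4H_a\bmod8&3&7&5&1\\
N_n(4f_a)\bmod8&3&7&1&5
\end{array}
\]
The elements of $1+8\Z_2$ are squares and $E(n-1)$ is even. The assertion now follows from \eqref{eq:two} and \eqref{eq:disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:An}, $D_n$ is a non-zero rational square. We first recover the fact, due to \cite{CG}, that $n\equiv1\pmod4$.

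Take a prime $p$ with $n/2<p<n$. Since $N_n(f_1)=\pm1$, Lemma \ref{lem:leading} and \eqref{eq:disc} give $v_p(D_n)=-(n-1)$. Hence $n$ is odd. The factors of $N_n(F_n)$ then fall into complex conjugate pairs, so $N_n(F_n)>0$. As $D_n>0$, the formula \eqref{eq:disc} forces $n\equiv1\pmod4$.

Assertions (2) and (3) now follow from Proposition \ref{prop:odd}. By Proposition \ref{prop:two}, we have $c_an\equiv1\pmod8$. Since $n\equiv1$ or $5\pmod8$, either $a=6$ and $n\equiv1\pmod8$, or $a=7$ and $n\equiv5\pmod8$. This is (1).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
For a positive squarefree integer $q\equiv1\pmod4$, let $\chi_q(m):=\leg mq$ be the Jacobi symbol, with $\chi_1=1$. Suppose that $n\ge17$ is exceptional with squarefree part $q$. Then $q\equiv1\pmod4$, and Theorem \ref{thm:local} (2) and quadratic reciprocity give
\begin{equation}\label{eq:residue}
\chi_q(p)=1\qquad\text{for every prime $p$ with $n/2<p<n$.}
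\end{equation}
We show that few characters can be trivial on the same interval of primes. The method, a mean square with sieve weights, is a standard one (cf.\ Elliott \cite{E}). It needs the following two results.

\begin{theorem}[Burgess \cite{B}]\label{thm:burgess}
Let $\chi$ be a non-principal character to a cubefree modulus $Q$. For every integer $r\ge1$, every $\varepsilon>0$, and all $M\ge 0$ and $H\ge1$,
\[
\sum_{M<m\le M+H}\chi(m)\ll_{r,\varepsilon}H^{1-1/r}Q^{(r+1)/(4r^2)+\varepsilon}.
\]
\end{theorem}

\begin{theorem}[{Selberg; see \cite[Section 3.2]{MV}}]\label{thm:selberg}
For $z>1$ there are real numbers $\lambda_d$ $(1\le d\le z)$ such that
\[
\lambda_1=1,\qquad|\lambda_d|\le1,\qquad
\sum_{d,e\le z}\frac{\lambda_d\lambda_e}{[d,e]}\le\frac1{\log z},
\]
where $[d,e]$ denotes the least common multiple.
\end{theorem}

\begin{proposition}\label{prop:sieve}
Let $X$ be sufficiently large and $I=(3X/4,X]$. There are at most three squarefree integers $q\equiv1\pmod4$ with $1<q\le3X/2$ such that $\chi_q(p)=1$ for all primes $p\in I$.
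\end{proposition}

\begin{proof}
Suppose that $q_1,\dots,q_4$ are four such integers, and put $q_0=1$. Take $z=X^{2/9}$ in Theorem \ref{thm:selberg}, and define
\[
\nu(m):=\Biggl(\sum_{d\mid m,\ d\le z}\lambda_d\Biggr)^2,\qquad
S:=\sum_{m\in I}\nu(m)\Biggl(\sum_{i=0}^4\chi_{q_i}(m)\Biggr)^2.
\]
Every term of $S$ is non-negative, and each prime in $I$ contributes $25$. By the prime number theorem,
\begin{equation}\label{eq:lower}
S\ge(25+o(1))\frac{X}{4\log X}.
\end{equation}

Next we expand the square in $S$. Each of the five diagonal terms is at most
\[
\sum_{m\in I}\nu(m)\le\frac{X}{4\log z}+z^2=\Bigl(\frac92+o(1)\Bigr)\frac{X}{4\log X}.
\]
For $i\ne j$, the character $\chi=\chi_{q_i}\chi_{q_j}$ is non-principal, and its modulus $[q_i,q_j]\le9X^2/4$ is squarefree. We apply Theorem \ref{thm:burgess} with $r=18$ and use $[d,e]\le z^2$:
\begin{align*}
\Biggl|\sum_{m\in I}\nu(m)\chi(m)\Biggr|
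&\le\sum_{d,e\le z}\Biggl|\sum_{h:\ [d,e]h\in I}\chi(h)\Biggr|\\
&\ll_\varepsilon X^{19/648+2\varepsilon}\sum_{d,e\le z}\Bigl(\frac X{[d,e]}\Bigr)^{17/18}\\
&\le X^{1+19/648+2\varepsilon}\Bigl(\frac{z^2}X\Bigr)^{1/18}\sum_{d,e\le z}\frac1{[d,e]}\\
&\ll X^{1-1/648+2\varepsilon}(\log X)^3.
\end{align*}
In the last step we used $(z^2/X)^{1/18}=X^{-20/648}$. For small $\varepsilon$, this bound is $o(X/\log X)$. Therefore
\[
S\le\Bigl(\frac{45}2+o(1)\Bigr)\frac{X}{4\log X},
\]
uniformly in $q_1,\dots,q_4$. This contradicts \eqref{eq:lower} for large $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X<n\le3X/2$, then $I\subset(n/2,n)$. The first assertion thus follows from \eqref{eq:residue} and Proposition \ref{prop:sieve}.

At most $(3X/(2q))^{1/2}$ integers in $(X,3X/2]$ have a given squarefree part $q$. So, for large $X$, this interval contains $O(X^{1/2})$ exceptional integers, of which at most three are squarefree. Summing over the intervals $((3/2)^j,(3/2)^{j+1}]$ gives (1) and (3).

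For (2), fix $Q>1$. By the prime number theorem for arithmetic progressions, once $X$ is large in terms of $Q$, each $\chi_q$ with $1<q\le Q$ takes the value $-1$ at some prime in $I$. The number of exceptional non-squares in $(X,3X/2]$ is then at most $3(3X/(2Q))^{1/2}$. Since $Q$ is arbitrary, this number is $o(X^{1/2})$, and the same summation gives (2).
\end{proof}

We close this section with the conditional statement mentioned in the introduction.

\begin{proposition}\label{prop:strip}
Assume that there is $\sigma\in[1/2,1)$ such that none of the functions $L(s,\chi_q)$ with $q>1$ vanishes in $\operatorname{Re}s>\sigma$. Then only finitely many non-squares are exceptional.
\end{proposition}

\begin{proof}
Under the assumption, the explicit formula \cite[Chapters 19 and 20]{D} gives
\[
\sum_{p\le x}\chi_q(p)\log p\ll_\sigma x^\sigma\log^2(qx)
\]
uniformly in $q>1$. Let $n\ge 17$ be an exceptional non-square, with squarefree part $q\le n$. Then \eqref{eq:residue} yields
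\[
\sum_{n/2<p<n}\log p\ll_\sigma n^\sigma\log^2n.
\]
The left-hand side is asymptotic to $n/2$, so $n$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:squares}}\label{sec:squares}
We first construct primes $p$ for which the quadratic character of $2^{m^2}+1$ modulo $p$ is evenly distributed.

\begin{lemma}\label{lem:aux}
To each prime $\ell\equiv1\pmod4$ one can attach a prime $p_\ell$ with $3<p_\ell<2^\ell$, and a set $R_\ell$ of $(\ell-1)/2$ residue classes modulo $\ell$, such that
\[
\leg{3(2^{m^2}+1)}{p_\ell}=-1
\]
for every odd $m>0$ whose class lies in $R_\ell$. The primes $p_\ell$ are pairwise distinct.
\end{lemma}

\begin{proof}
The integer $W=(2^\ell+1)/3$ is congruent to $3$ modulo $8$. It is prime to $3$, because $3\nmid\ell$. Modulo any prime $p\mid W$, the element $w=-2$ satisfies $w^\ell=1$ and $w\ne1$, so it has order $\ell$. In particular $w$ is a square, whence $p\equiv1$ or $3\pmod8$. Thus $W$ has a prime factor $p=p_\ell\equiv3\pmod8$. This prime determines $\ell$, as the order of $w$.

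Put
\[
s(m):=\leg{3(1-w^{m^2})}{p}.
\]
This depends only on $m$ modulo $\ell$, and it vanishes only if $\ell\mid m$. For odd $m$ it is the symbol in the statement.

Choose $i$ with $i^2\equiv-1\pmod\ell$. Modulo $p$, we have
\[
1-w^{(im)^2}=1-w^{-m^2}=-w^{-m^2}\bigl(1-w^{m^2}\bigr).
\]
Here $w$ is a square and $-1$ is not, so $s(im)=-s(m)$. Therefore $s(m)=-1$ for exactly half of the non-zero classes modulo $\ell$.
\end{proof}

Recall that a set $A$ of positive integers has logarithmic density $\delta$ if
\[
\sum_{m\in A,\ m\le e^T}\frac1m=(\delta+o(1))T\qquad(T\to\infty).
\]
Let $A_\ell$ be the set of $m\ge1$ whose class modulo $\ell$ lies in $R_\ell$ and for which $m^2$ has leading digit $2$ in base $p_\ell$. Put
\[
\delta_\ell:=\frac{\ell-1}{2\ell}\cdot\frac{\log(3/2)}{\log p_\ell}.
\]

\begin{lemma}\label{lem:indep}
The set $A_\ell$ has logarithmic density $\delta_\ell$. For $\ell\ne\ell'$, the set $A_\ell\cap A_{\ell'}$ has logarithmic density $\delta_\ell\delta_{\ell'}$.
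\end{lemma}

\begin{proof}
Write $p=p_\ell$ and $p'=p_{\ell'}$. The condition on the leading digit in base $p$ says that $\log m\in J_p$, where
\[
J_p:=\left\{t\ge0\ :\ \frac{\log2}{\log p}\le\Bigl\{\frac{2t}{\log p}\Bigr\}<\frac{\log3}{\log p}\right\}
\]
and $\{\cdot\}$ denotes the fractional part. The set $J_p$ is periodic, with density $\log(3/2)/\log p$ in $[0,\infty)$.

Since $\log p/\log p'$ is irrational, the flow $t\mapsto(2t/\log p,\,2t/\log p')$ is equidistributed in $\mathbb{R}^2/\Z^2$. Hence the density of $J_p\cap J_{p'}$ is the product of the densities of $J_p$ and $J_{p'}$.

For a residue class $b$ modulo $M$ and $0\le u<v$, we have
\[
\sum_{\substack{e^u\le m<e^v\\ m\equiv b\ (\mathrm{mod}\ M)}}\frac1m=\frac{v-u}M+O(e^{-u}).
\]
We sum this over the intervals which make up $J_p\cap[0,T)$, or $J_p\cap J_{p'}\cap[0,T)$. Only boundedly many of them meet any unit interval, so the total error is $O(1)$. The lemma follows on taking $M=\ell$, respectively $M=\ell\ell'$, and using the Chinese remainder theorem.
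\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
Let $m\ge5$, and suppose that $n=m^2$ is exceptional. By Theorem \ref{thm:local} (1), $m$ is odd. We claim that $m$ belongs to no $A_\ell$.

Indeed, if $m\in A_\ell$, then $n>2$ has leading digit $2$ in base $p_\ell$, so $p_\ell\le n$. By Lemma \ref{lem:aux}, $p_\ell\nmid2^n+1$ and $3n(2^n+1)$ is not a square in $\Q_{p_\ell}$. This contradicts Theorem \ref{thm:local} (3).

Fix $L\ge5$. Let $Y(m)$ be the number of primes $\ell\le L$ with $\ell\equiv1\pmod4$ and $m\in A_\ell$, and let $\mu$ be the sum of $\delta_\ell$ over all primes $\ell\le L$ with $\ell\equiv1\pmod4$. By Lemma \ref{lem:indep},
\[
\lim_{T\to\infty}\frac1T\sum_{m\le e^T}\frac{(Y(m)-\mu)^2}{m}=\sum_{\ell}\delta_\ell(1-\delta_\ell)\le\mu.
\]
Hence the set of $m$ with $Y(m)=0$ has upper logarithmic density at most $1/\mu$. By the claim, the same bound holds for the set of $m$ such that $m^2$ is exceptional.

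Finally, $p_\ell<2^\ell$ gives $\delta_\ell\gg1/\ell$, and the sum of $1/\ell$ over the primes $\ell\equiv1\pmod4$ diverges. Therefore $\mu\to\infty$ as $L\to\infty$, which proves the theorem.
\end{proof}

\end{document}
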